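\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Asc}{\mathsf{Asc}}
\newcommand{\Posets}{\mathsf{Posets}}
\newcommand{\RPosets}{\mathsf{RPosets}}
\newcommand{\CPosets}{\mathsf{CPosets}}
\newcommand{\Matrices}{\mathsf{Matrices}}
\newcommand{\Perms}{\mathsf{Perms}}
\newcommand{\RPerms}{\mathsf{RPerms}}
\newcommand{\JPerms}{\mathsf{JPerms}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\comp}{\mathrm{comp}}
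\newcommand{\bam}{f_{\mathsf{AM}}}
\newcommand{\bas}{f_{\mathsf{AS}}}
\newcommand{\bpm}{f_{\mathsf{PM}}}
\newcommand{\bps}{f_{\mathsf{PS}}}
\newcommand{\bjm}{f_{\mathsf{JM}}}
\newcommand{\am}[1]{$\mathsf{AM#1}$}
\newcommand{\ol}{\overline}
\newcommand{\A}{\mathbf{a}}

\title[Duality for all (2+2)-free posets]{Duality as a reflection of permutations for all (2+2)-free posets, and a conjecture of Jel\'inek}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes and McNamara proved that, on a restricted family of (2+2)-free posets, the classical bijection to pattern-avoiding permutations turns poset duality into a reflection of the permutation diagram. We construct an explicit bijection under which the same rule holds for all (2+2)-free posets. Its image is defined by one bivincular pattern of length three, and it agrees with the classical bijection on series-parallel posets. The change of bijection is unavoidable, since we show that the classical one obeys the rule only on the restricted family. Our construction also transports four statistics and proves in full a conjecture of Jel\'inek, of which Chen, Yan and Zhou had established every part except the one concerning duality.
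\end{abstract}

\maketitle

\section{Introduction}

Since 2010, a web of bijections has grown around the (2+2)-free posets, or interval orders. Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{bcdk} encoded these posets by ascent sequences, and so obtained a bijection $\bps$ to the permutations avoiding the bivincular pattern $2|3\ol1$. Dukes and Parviainen~\cite{dp} linked ascent sequences to Fishburn matrices, which also encode the posets directly~\cite{djk,Fis}.

The dual $P^*$ of a (2+2)-free poset $P$ is again (2+2)-free, and its matrix is a reflection of the matrix of $P$. On the other structures duality is much harder to see, and a question in~\cite{dp} asks for its effect on ascent sequences. Dukes and McNamara~\cite{dm} answered this for the family $\RPosets$ of posets whose matrix has a positive diagonal. For permutations they found the simple rule
\begin{equation}\label{equ:rule}
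\pi^*=\bigl(\comp(\rev(\pi))\bigr)^{-1},
\end{equation}
where $\pi=\bps(P)$, $\pi^*=\bps(P^*)$ and $P\in\RPosets$. The right-hand side is the reflection of the diagram of $\pi$ in its antidiagonal. Later, Cerbai and Claesson~\cite{cc} used Fishburn trees and Fishburn covers to compute the dual of an arbitrary modified ascent sequence. Their construction determines $\pi^*$ in general, but does not present it as a symmetry of the diagram.

A separate line of work began with Jel\'inek~\cite[Conj.~4.1]{JelFishburn}, who considered another set of permutations counted by the Fishburn numbers~\cite{Par}, this one closed under inversion. He conjectured that it has a bijection to Fishburn matrices with five properties. Four of them concern the numbers of left-to-right and right-to-left maxima and minima. The fifth says that inversion corresponds to duality. Chen, Yan and Zhou~\cite{cyz} constructed a bijection with the first four properties and noted that it fails the fifth~\cite[Rem.~3.2]{cyz}. As far as we know, the full conjecture has remained open.

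In this paper we prove Jel\'inek's conjecture by an explicit bijection (Theorem~\ref{thm:main}). After a rotation of the diagrams, it becomes a bijection $g$ that satisfies \eqref{equ:rule} for \emph{every} (2+2)-free poset (Corollary~\ref{cor:g}). The image of $g$ differs from that of $\bps$ only in which two entries of the forbidden pattern must be adjacent; see Table~\ref{tab:summary}.

\begin{table}[ht]
\begin{tabular}{c|c|c}
bijection & forbidden occurrences $\pi_i\pi_j\pi_k$ of $231$ & \eqref{equ:rule} holds on\\ \hline
$\bps$ & $\pi_i=\pi_k+1$ and $j=i+1$ & exactly $\RPosets$\\
$g$ & $\pi_i=\pi_k+1$ and $k=j+1$ & all (2+2)-free posets
\end{tabular}
\medskip
\caption{The classical bijection and the new one.}\label{tab:summary}
\end{table}

The construction occupies Section~\ref{sec:ops}. On the matrix side we start from the row-splitting procedure of Haxell, McDonald and Thomason~\cite{hmt}, which Jel\'inek~\cite{JelSelfdual} used, together with a reduction to 0/1 matrices, to count general and self-dual interval orders. We find a counterpart of this procedure for permutations. It undoes part of a pass of bubble sort, an operator whose description by left-to-right maxima can be found in~\cite{bubble}. The key fact is that this counterpart commutes with its mirror image away from one corner of the diagram. A separate decomposition deals with that corner.

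In Section~\ref{sec:duality} we assemble the bijection. We also prove that $\bps$ violates \eqref{equ:rule} at every poset outside $\RPosets$ (Theorem~\ref{thm:sharp}), so the theorem of~\cite{dm} cannot be extended without changing the bijection. In Section~\ref{sec:catalan} we show that $g$ and $\bps$ coincide on the Catalan family of series-parallel posets. Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}

We first recall the classical material, in the notation of~\cite{dm}, and then set up a language that treats permutations and matrices together. Subsection~\ref{sub:bij} is not needed for the proof of Theorem~\ref{thm:main}.

\subsection{The classical sets}

Let $\Posets_n$ be the set of unlabelled $n$-element posets with no induced disjoint union of two 2-element chains. Let $\Matrices_n$ be the set of \emph{Fishburn matrices} of weight $n$: upper-triangular square matrices of non-negative integers that sum to $n$, with no zero row or column. For $M=(m_{ij})$ of dimension $d$, the matrix $\flip(M)$ has $m_{d+1-j,\,d+1-i}$ in cell $(i,j)$.

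The set $\Asc_n$ of \emph{ascent sequences} consists of the sequences $\A=(a_1,\dots,a_n)$ of non-negative integers in which $a_1=0$ and each $a_{k+1}$ is at most one more than the number of ascents of $(a_1,\dots,a_k)$. The set $\Perms_n$ consists of the permutations of length $n$ with no occurrence $\pi_i\pi_j\pi_k$ of $231$ in which $j=i+1$ and $\pi_i=\pi_k+1$. Omitting a subscript $n$ means taking the union over $n\ge1$.

We identify a permutation with its diagram $\{(i,\pi_i)\}$. A sequence of distinct numbers stands for the permutation with the same relative order, and likewise for a set of points with distinct abscissae and distinct ordinates. We write $\rev$ and $\comp$ for reverse and complement, and put $\refl(\pi)=(\comp(\rev(\pi)))^{-1}$. The direct sum $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$, and the skew sum $\sigma\ominus\tau$ places it below and to the right.

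\subsection{The bijections}\label{sub:bij}

A matrix $M\in\Matrices_n$ defines a poset with $m_{ij}$ elements for each cell $(i,j)$, in which an element from $(i,j)$ lies below one from $(i',j')$ exactly when $j<i'$. This is a bijection~\cite{djk,Fis}. Its inverse is denoted $\bpm$, and $\bpm(P^*)=\flip(\bpm(P))$.

The bijection $\bam:\Asc_n\to\Matrices_n$ of~\cite{dp} starts from the matrix $(1)$. If $(a_1,\dots,a_k)$ has produced a matrix of dimension $d$, the next term $a=a_{k+1}$ acts as follows.
\begin{enumerate}
\item[\am1] If $a\le a_k$, add $1$ to the cell $(a+1,d)$.
\item[\am2] If $a=d$, append a row and a column whose only nonzero entry is a diagonal $1$.
\item[\am3] If $a_k<a<d$, insert a zero row and a zero column with index $a+1$. Move the top $a$ entries of the last column to the new column, and put a $1$ at the end of the new row.
\end{enumerate}
The dimension is always one more than the number of ascents read so far.

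A site of a permutation is \emph{active} if it is the initial site, or if it directly follows an entry $x$ such that $x=1$ or $x-1$ lies to the left of $x$. Active sites are numbered $0,1,\dots$ from the left. The bijection $\bas:\Asc_n\to\Perms_n$ of~\cite{bcdk} starts from the permutation $1$ and inserts $k$ at active site $a_k$ for $k=2,\dots,n$. Finally, $\bps=\bas\circ\bam^{-1}\circ\bpm$.

Let $\RPosets$ consist of the posets $P$ for which $\bpm(P)$ has no zero on its diagonal, and put $\RPerms=\bps(\RPosets)$. Let $\CPosets$ consist of the series-parallel, or N-free, members of $\Posets$.

\begin{theorem}[{\cite[Prop.~3.6, Thm.~4.13, Cor.~5.9]{dm}}]\label{thm:dm}\leavevmode
\begin{enumerate}
\item The diagonal of $\bam(\A)$ is positive if and only if $\A$ never invokes \am3.
\item If $P\in\RPosets$, then $\bps(P^*)=\refl(\bps(P))$.
\item The map $\bps$ sends $\CPosets$ onto the $231$-avoiding permutations.
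\end{enumerate}
\end{theorem}

\subsection{Jel\'inek's permutations}

Let $\JPerms_n$ be the set of permutations of length $n$ with no indices $i,j$ such that $j>i+1$ and $\pi_j=\pi_i+1<\pi_{i+1}$.

The \emph{successor} of an entry is the smallest entry that exceeds it. An \emph{ascent bottom} is an entry directly followed by a larger one, and a \emph{succession} is an entry directly followed by its successor. We call a permutation \emph{primitive} if every ascent bottom has its successor to its left. Thus the primitive permutations are the members of $\JPerms$ without successions.

Consider the points of a diagram whose neighbour to the right is higher and whose neighbour above is further right. A permutation is primitive when it has no such point. It lies in $\JPerms$ when the two neighbours of each such point coincide. Both conditions are therefore preserved by inversion.

A \emph{string} of $\pi$ is a maximal factor of the form $x,x+1,\dots,x+w-1$. Contracting each string to one entry gives a permutation $\pi^\circ$ without successions. A point of the kind just described with two distinct neighbours must end its string, and such points correspond to those of $\pi^\circ$. Hence $\pi\in\JPerms$ if and only if $\pi^\circ$ is primitive. So a member of $\JPerms$ amounts to a primitive permutation with a positive integer attached to each entry. In the same way, call a Fishburn matrix \emph{primitive} if its entries are $0$ or $1$. A member of $\Matrices$ amounts to a primitive matrix with a positive integer attached to each $1$.

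\subsection{Objects and alignments}

An \emph{object} is a nonempty primitive permutation or matrix. Its \emph{elements} are its entries in the first case and its nonzero cells in the second, and its \emph{size} is their number. The \emph{mirror image} $\ol X$ of an object $X$ is $X^{-1}$ or $\flip(X)$. Each element $x$ of $X$ is reflected to an element $\ol x$ of $\ol X$. We distinguish four types of element.
\begin{center}
\begin{tabular}{l|l|l}
type & in a permutation & in a matrix\\ \hline
\emph{row} & left-to-right maximum & in the first row\\
\emph{column} & right-to-left minimum & in the last column\\
\emph{high} & right-to-left maximum & no other element weakly north-east\\
\emph{low} & left-to-right minimum & on the main diagonal
\end{tabular}
\end{center}
Row elements are ordered from left to right. Column elements are ordered from left to right in a permutation and from bottom to top in a matrix. Mirroring exchanges these two ordered lists and preserves the types high and low. In either list, the first element is the only low one and the last is the only high one.

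An element in neither list is \emph{inner}, and an element in both is the \emph{corner}. In a matrix of dimension $d$ the corner can only be the cell $(1,d)$. In a primitive permutation a row element is never an ascent bottom, so
\begin{equation}\label{equ:descent}
\text{a row element is either the last entry or is followed by a smaller entry.}
\end{equation}
The corner can thus only be a maximum in the last position. In both settings the corner, if present, is last in both lists.

Write $X\star Y$ for the skew sum of two permutations, and for the block diagonal matrix with blocks $X$ and $Y$. Then $X\star Y$ is primitive if and only if $X$ and $Y$ are, and $\ol{X\star Y}=\ol Y\star\ol X$. Every object is uniquely a $\star$-product of indecomposable objects, and $\kappa(X)$ denotes the number of factors. So $\kappa(X)-1$ is the number of \emph{cuts} of $X$. A cut of a permutation is a nonempty proper suffix whose entries are smaller than all other entries. A cut of a $d\times d$ matrix is an index $h$ with $1\le h<d$ such that no element $(i,j)$ has $i\le h<j$.

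\begin{definition}
Let $\pi$ be a primitive permutation and $M$ a primitive matrix with $\kappa(\pi)=\kappa(M)$. An \emph{alignment} from $\pi$ to $M$ is a bijection $\beta$ between their elements such that $x$ and $\beta(x)$ always have the same types, and which preserves the orders of the row and column elements. Its mirror image is the alignment $\ol\beta:\ol x\mapsto\ol{\beta(x)}$ from $\ol\pi$ to $\ol M$.
\end{definition}

Suppose $\pi$ and $M$ agree in $\kappa$, in their numbers of row and column elements, and in whether they have a corner. By the remarks above, an alignment is then the same thing as a bijection between their inner elements that respects the types high and low.

\section{Operations on primitive objects}\label{sec:ops}

Each operation in this section is defined twice, once for matrices and once for permutations. We will show that the two versions have the same effect on the types of elements. All statements about objects hold in each of the two settings.

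\subsection{Splitting the row elements}

\begin{definition}
A \emph{row colouring} of an object assigns one of the \emph{colours} $\{1\}$, $\{2\}$, $\{1,2\}$ to each row element, so that some colour contains $2$ and the corner, if there is one, receives $\{2\}$. \emph{Column colourings} are defined in the same way. We regard a colouring as a sequence of colours, so that it applies equally to aligned objects.
\end{definition}

\begin{definition}\label{def:split}
Let $c$ be a row colouring of $X$. We define the \emph{split} $S(X,c)$.

If $X$ is a $d\times d$ matrix, then $S(X,c)$ is the $(d+1)\times(d+1)$ matrix whose elements are $(1,1)$, the cells $(i+1,j+1)$ for the elements $(i,j)$ of $X$ not coloured $\{1\}$, and the cells $(1,j+1)$ for the row elements $(1,j)$ whose colour contains $1$.

If $X$ is a permutation, first form the \emph{expanded word} $\omega$ by replacing each entry $t$ coloured $\{1,2\}$ with $t\,t^+$, where $t^+$ is slightly larger than $t$. Recolour $t$ with $\{2\}$ and $t^+$ with $\{1\}$. Append an entry $\infty$ coloured $\{1\}$. Let $b_1<\dots<b_r=\infty$ be the entries now coloured $\{1\}$, and let $s$ be the first entry now coloured $\{2\}$. Write
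\[
\omega\,\infty=u\;w_l\,b_l\;w_{l+1}\,b_{l+1}\cdots w_r\,b_r,
\]
where $u$ is the part before $s$ and contains $b_1,\dots,b_{l-1}$. Then
\[
S(X,c)=u\;b_l\,w_l\;b_{l+1}\,w_{l+1}\cdots b_r\,w_r .
\]
\end{definition}

The elements of $X$ that $c$ does not colour $\{1\}$ are called \emph{survivors}. We regard them as elements of $S(X,c)$; in a matrix, $(i,j)$ becomes $(i+1,j+1)$.

\begin{example}
Take $c=(\{1\},\{1,2\},\{2\})$. For $X=214365$ we have $\omega=2\,1\,4\,4^+3\,6\,5$ and $s=4$, so $S(X,c)=2\,1\,4^+4\,\infty\,3\,6\,5=21548376$. The same colouring gives
\[
\left(\begin{smallmatrix}1&1&1&0\\0&0&0&1\\0&0&0&1\\0&0&0&1\end{smallmatrix}\right)
\longmapsto
\left(\begin{smallmatrix}1&1&1&0&0\\0&0&1&1&0\\0&0&0&0&1\\0&0&0&0&1\\0&0&0&0&1\end{smallmatrix}\right).
\]
\end{example}

\begin{lemma}\label{lem:bij}
The map $S$ is a bijection from row-coloured objects to cornerless objects.
\end{lemma}

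\begin{proof}
For matrices, the two conditions on a colouring say that the second row of $S(X,c)$ is nonzero and that $S(X,c)$ has no corner. The inverse map deletes the first column, merges the first two rows, and records the rows in which each merged element appeared.

Now let $X$ be a permutation and $Y=S(X,c)$. The word $w_l$ begins with $s$, which exceeds all of $u$. Each $b_i$ with $i<r$ comes from a row element other than the corner. By \eqref{equ:descent}, therefore,
\begin{equation}\label{equ:w}
\text{for $i>l$, the word $w_i$ is nonempty and begins with an entry below $b_{i-1}$.}
\end{equation}
Each $b_i$ exceeds everything before it in $\omega\,\infty$. So $b_1,\dots,b_r$ are the left-to-right maxima of $Y$, each is followed in $Y$ by a smaller entry, and $Y$ does not end with its maximum.

Let $x$ be an ascent bottom of $Y$. It is not a $b_i$, and it is an ascent bottom of $\omega$: either it has the same follower there, or it ends $u$ or some $w_i$ with $i<r$ and is followed there by $s$ or $b_i$. If its follower in $\omega$ is $x^+$, then its successor $x^+$ lies to its left in $Y$. Otherwise $x$ is an ascent bottom of $X$. Then it is not a row element, so it has the same successor in $X$ as in $Y$. This successor is to the left of $x$ in $X$ and stays there, because only the $b_i$ move and they move left. Hence $Y$ is primitive.

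Conversely, let $Y$ be primitive and cornerless. Write $Y=b_1v_1\cdots b_rv_r$, where the $b_i$ are the row elements. By \eqref{equ:descent} every $v_i$ is nonempty. Put $b_0=-\infty$, let $l$ be the largest index such that $v_l$ begins with an entry above $b_{l-1}$, and set
\[
\omega=b_1v_1\cdots b_{l-1}v_{l-1}\;v_l\,b_l\cdots v_{r-1}\,b_{r-1}\;v_r .
\]
By the choice of $l$, each $b_i$ in $\omega$ is followed by a smaller entry. So an ascent bottom $x$ of $\omega$ lies in some $v_i$ and is an ascent bottom of $Y$, and its successor lies to its left in $Y$. The successor is still to its left in $\omega$ unless it equals $b_i$ with $l\le i<r$. In that case $x$ is the largest entry of $v_i$. Being an ascent bottom, it is also the last, so $x\,b_i$ is a succession of $\omega$. Moreover, $x$ is then a left-to-right maximum of $\omega$.

Delete $b_i$ from each such succession, and call the result $X$. Each such $x$ is now followed by a smaller entry, and all other ascent bottoms keep their successors. So $X$ is primitive. Colour these entries $x$ with $\{1,2\}$, the remaining $b_i$ with $\{1\}$, and the other row elements of $X$ with $\{2\}$. The first colour containing $2$ belongs to the first entry of $v_l$. A corner of $X$ would be the last entry of $v_r$, which has colour $\{2\}$. We have thus defined a row colouring $c$ with expanded word $\omega$, and $S(X,c)=Y$.

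Finally, suppose this procedure is applied to a split $S(X,c)$. By \eqref{equ:w} it finds the index $l$ of Definition~\ref{def:split}, and hence the expanded word of $(X,c)$. The successions of that word are exactly the pairs $t\,t^+$, so the procedure returns $(X,c)$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $Y=S(X,c)$.
\begin{enumerate}
\item The number of row elements of $Y$ is one more than the number of colours containing $1$. The other elements of $Y$ are the survivors.
\item The column elements of $Y$ are those of $X$, in the same order.
\item A survivor is low in $Y$ if and only if it is low in $X$. It is high in $Y$ if and only if it is high in $X$ and is not coloured $\{1,2\}$.
\item If every colour is $\{2\}$ then $\kappa(Y)=\kappa(X)+1$. Otherwise $\kappa(Y)=\kappa(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For matrices, (a)--(c) can be read off from the definition. For (d), the index $h+1$ is a cut of $Y$ exactly when $h$ is a cut of $X$, and $1$ is a cut of $Y$ exactly when every colour is $\{2\}$.

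For permutations, (a) was shown in the previous proof. Note that the survivors keep their relative order. All column elements of $X$ are survivors, because the corner has colour $\{2\}$. So are all column elements of $Y$, because $Y$ is cornerless. In either permutation, a smaller entry to the right of a survivor is not a row element, and so is itself a survivor. This gives (b).

The $b_i$ move left and pass only smaller entries, and each $t^+$ comes with a smaller entry $t$ just before it in $\omega$. Hence a survivor has a smaller entry to its left in $Y$ exactly when it has one in $X$. This proves the claim about low elements.

The high survivors of $Y$ are the right-to-left maxima of $w_r$, which is a suffix of $X$. Let $t$ be the maximum of $X$, its only high row element. If $t$ has colour $\{2\}$, then $w_r$ contains $t$. Otherwise $w_r$ consists of the entries after $t$. This completes (c).

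A cut contains no row element, so every cut of $X$ or $Y$ is a suffix of $w_r$. Let $z$ be a nonempty suffix of $w_r$ that is not all of $X$. The entries of $Y$ outside $z$ are the entries of $X$ outside $z$, some of their copies $t^+$, and $\infty$. So $z$ is a cut of $Y$ if and only if it is a cut of $X$. The remaining case $z=X$ occurs exactly when every colour is $\{2\}$, and then $z$ is an extra cut of $Y$. This proves (d).
\end{proof}

\subsection{Splitting on both sides}

For a column colouring $c'$ of $X$, let $S'(X,c')$ be the mirror image of $S(\ol X,c')$. By the mirror image of Lemma~\ref{lem:types}(b), it has the same row elements as $X$. So for a \emph{doubly coloured} object $(X,c,c')$, where $c$ is a row colouring and $c'$ is a column colouring of $X$, we may define
\[
D(X,c,c')=S\bigl(S'(X,c'),c\bigr).
\]

\begin{definition}
A cornerless permutation $\pi$ of length $n$ is \emph{row-tailed} if $\pi_n=n-1$ and \emph{column-tailed} if $\pi_{n-1}=n$. A cornerless $d\times d$ matrix is \emph{row-tailed} if $m_{2,d}=1$ and \emph{column-tailed} if $m_{1,d-1}=1$. Mirroring exchanges the two properties. A \emph{core} is a cornerless object with neither.
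\end{definition}

\begin{prop}\label{pro:core}
The map $D$ is a bijection from doubly coloured objects to cores, and $\ol{D(X,c,c')}=D(\ol X,c',c)$.
\end{prop}

\begin{proof}
We use two facts about a row-coloured object $(W,c)$.
\begin{enumerate}
\item[(i)] The split $S(W,c)$ is row-tailed if and only if $W$ has a corner.
\item[(ii)] If $W$ is cornerless, then $S(W,c)$ is column-tailed if and only if $W$ is column-tailed and the colour of its last row element contains $1$.
\end{enumerate}
Both are immediate for matrices. For permutations, $S(W,c)$ ends with the last entry of $W$, and this is second largest in $S(W,c)$ exactly when it is the maximum $t$ of $W$. This is (i). For (ii), the split is column-tailed exactly when $w_r$ has length one. If $t$ has colour $\{2\}$, then $w_r$ contains $t$ and a later entry. Otherwise $w_r$ consists of the entries after $t$. This gives (ii).

By Lemma~\ref{lem:bij} and (i), the cornerless objects that are not row-tailed are uniquely of the form $S(W,c)$ with $W$ cornerless, and in turn $W=S'(X,c')$ uniquely. By the mirror image of (i), $W$ is column-tailed exactly when $X$ has a corner, which is then the last row element of $W$. By (ii), $S(W,c)$ is therefore a core exactly when $c$ gives any corner of $X$ the colour $\{2\}$, that is, when $c$ is a row colouring of $X$. This proves the first assertion.

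For the second, it suffices to describe $D$ in a way that treats $c$ and $c'$ symmetrically. If $X$ is a $d\times d$ matrix, the elements of $D(X,c,c')$ are:
\begin{itemize}
\item $(1,1)$ and $(d+2,d+2)$;
\item $(i+1,j+1)$ for each element $(i,j)$ of $X$ not coloured $\{1\}$;
\item $(1,j+1)$ for each row element $(1,j)$ whose colour contains $1$;
\item $(i+1,d+2)$ for each column element $(i,d)$ whose colour contains $1$.
\end{itemize}
This list is symmetric.

Let $X$ be a permutation of length $m$, and write $(x_t,y_t)$ for the coordinates of its point $t$. In the notation of Definition~\ref{def:split}, let $N$ contain one point for each $b_i$ with $i\ge l$. Its abscissa is $x_s-\frac13$ if $i=l$, and is $x_t+\frac13$ if $i>l$ and $b_{i-1}\in\{t,t^+\}$. Its ordinate is $y_t$, $y_t+\frac13$ or $m+1$, according as $b_i$ is $t$, $t^+$ or $\infty$. Every $t$ occurring here is a row element other than the corner. The diagram of $S(X,c)$ arises from $X$ by erasing the row elements coloured $\{1\}$ that lie to the right of $s$, and adding $N$. With the axes exchanged, $S'(X,c')$ arises by erasing certain column elements and adding a set $N'$.

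The coordinates in $N'$ are built in the same way from column elements, and only the corner is both a row and a column element. So if $t$ is a row element other than the corner, then no point of $N'$ has abscissa in $[x_t,x_t+\frac13]$ or ordinate in $[y_t,y_t+\frac13]$. Also, no point of $N'$ has abscissa in $[x_s-\frac13,x_s)$ or ordinate at least $m+1$. Consequently, in the diagram of $S'(X,c')$, the points of $N$ still occupy exactly the places that Definition~\ref{def:split} prescribes. Hence $D(X,c,c')$ arises from $X$ by making both erasures and adding $N\cup N'$, which is a symmetric description.
\end{proof}

\begin{example}
Let $X=2143$, $c=(\{2\},\{1\})$ and $c'=(\{1\},\{2\})$. Then $S'(X,c')=21543$ and $S(X,c)=42153$. Splitting either of these on the other side gives $521643$.
\end{example}

\subsection{Tails and corners}

It remains to describe the objects that are not cores. For permutations we need two elementary facts.

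\begin{lemma}\label{lem:append}\leavevmode
\begin{enumerate}
\item Let $\rho$ be a nonempty permutation and let $\tau$ be $1$ or $21$. Then $\rho\oplus\tau$ is primitive if and only if $\rho$ is primitive and cornerless.
\item For $\rho$ of length $m$, let $E(\rho)$ be $\rho$ followed by the entry $m-\frac12$. Then $E$ is a bijection from the cornerless primitive permutations that are not row-tailed to those that are row-tailed but not column-tailed.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the only new ascent bottom is the last entry of $\rho$. Its successor lies to its left exactly when it is not the maximum of $\rho$.

In (b), the last entry of $\rho$ is less than $m-1$. It becomes an ascent bottom, with its successor to its left. The only old entry whose successor changes is $m-1$. This is not an ascent bottom, since otherwise it would form a succession with $m$ in $\rho$. So $E(\rho)$ is primitive, and it is cornerless and row-tailed but not column-tailed. Conversely, let $\pi$ of length $n$ have these properties, and delete its last entry $n-1$. This entry is not the successor of any ascent bottom, so the result is primitive. Its last entry is not $n$, as $\pi$ is not column-tailed, and is not $n-2$, as $\pi$ has no succession. So it is cornerless and not row-tailed.
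\end{proof}

\begin{definition}
Let $K$ be a core and let $p,q\ge0$. We define $K[p,q]$.

If $K$ is a permutation, write $E'(\rho)=E(\rho^{-1})^{-1}$ and put $K[0,0]=K$. For $p,q\ge1$, put
\begin{gather*}
K[p,0]=E(K[0,p-1]),\qquad K[0,q]=E'(K[q-1,0]),\\
K[p,q]=K[q-1,p-1]\oplus21 .
\end{gather*}

If $K$ is a $d\times d$ matrix, then $d\ge3$. Put $p\bmod2$ in cell $(2,d)$ and $q\bmod 2$ in cell $(1,d-1)$. Then insert $\lfloor p/2\rfloor$ new indices directly after index $1$ and $\lfloor q/2\rfloor$ new indices directly before index $d$. Each new row has a single $1$, in the last column, and each new column has a single $1$, in the first row.

For $k\ge1$, the permutation $Z_k$ is the direct sum of $k$ copies of $21$. The matrix $Z_k$ has dimension $k+1$, and its elements are all the cells of the first row and last column except $(1,k+1)$.
\end{definition}

In both settings $K[p,q]$ is row-tailed exactly when $p\ge1$, and column-tailed exactly when $q\ge1$. For permutations this follows by induction from Lemma~\ref{lem:append}, which also shows that the recursion makes sense. The object $Z_k$ has both properties. It is clear that $\ol{K[p,q]}=\ol K[q,p]$ and $\ol{Z_k}=Z_k$.

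\begin{prop}\label{pro:tails}
Every cornerless object occurs exactly once among the $Z_k$ and the $K[p,q]$. The object $Z_k$ has $k$ row elements, $k$ column elements and no inner element. The object $K[p,q]$ has
\[
\lfloor p/2\rfloor+\lceil q/2\rceil\ \text{ more row elements and }\ \lceil p/2\rceil+\lfloor q/2\rfloor\ \text{ more column elements}
\]
than $K$. It has the same inner elements as $K$, and the same ones are low.
\end{prop}

\begin{proof}
For permutations we use induction on the length. A cornerless permutation with neither tail property is a core. One that is only row-tailed is uniquely $E(\rho)$ with $\rho$ not row-tailed, and by induction $\rho=K[0,p-1]$ uniquely. The case of a permutation that is only column-tailed is the mirror image. One with both properties is $21$, or is $\rho\oplus21$ with $\rho$ cornerless, and then $\rho$ is uniquely some $Z_{k-1}$ or $K[q-1,p-1]$.

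The map $E$ adds a column element, $E'$ adds a row element, and $\rho\mapsto\rho\oplus21$ adds one of each. None of them changes which old entries are row, column or low elements. For $E$, note that the new entry is smaller only than the maximum, which was not a column element. The counts now follow by induction from the identities $\lceil (p-1)/2\rceil=\lfloor p/2\rfloor$ and $\lfloor (p-1)/2\rfloor+1=\lceil p/2\rceil$.

For matrices, the counts and the claims about inner elements are clear from the definition. Let $Y$ be a cornerless $d\times d$ matrix. If $Y$ has no inner element, then the absence of zero rows and columns forces $Y=Z_{d-1}$. Otherwise let $h$ be the first row and $h'$ the last column containing an inner element, so that $2\le h\le h'\le d-1$. If $1<i<h$ or $h'<i<d$, then by triangularity neither row $i$ nor column $i$ contains an inner element. Their elements are therefore exactly $(i,d)$ and $(1,i)$. Set the cells $(h,d)$ and $(1,h')$ to zero and delete all these indices $i$. This leaves a core $K$ with $Y=K[p,q]$, where
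\[
p=2(h-2)+y_{h,d},\qquad q=2(d-1-h')+y_{1,h'} .
\]
The representation is unique because the second row and the penultimate column of any core contain inner elements.
\end{proof}

For a cornerless object $X$, let $X^+$ be $X\oplus1$ if $X$ is a permutation, and $X$ with a $1$ added in its top right cell if $X$ is a matrix. By Lemma~\ref{lem:append}(a), and trivially for matrices, every object of size at least $2$ with a corner is uniquely of this form. Clearly $\ol{X^+}=\ol X^{\,+}$.

The next proposition combines the results of this section.

\begin{prop}\label{pro:align}
The permutation $Z_k$ has a unique alignment to the matrix $Z_k$. An alignment $\beta$ from $\pi$ to $M$ induces
\begin{enumerate}
\item an alignment from $\pi^+$ to $M^+$, if $\pi$ is cornerless;
\item an alignment from $D(\pi,c,c')[p,q]$ to $D(M,c,c')[p,q]$, for all colourings $c,c'$ and all $p,q\ge0$.
\end{enumerate}
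The induced alignments agree with $\beta$ on inner elements, and their formation commutes with mirroring.
\end{prop}

\begin{proof}
In both settings $X^+$ is indecomposable and has one more row element and one more column element than $X$. It has the same inner elements as $X$. The same ones are low, and none is high. This gives (a).

Next apply Lemma~\ref{lem:types} and its mirror image to $D(X,c,c')$. The numbers of row and column elements depend only on $c$ and $c'$, and so does the change in $\kappa$. The inner elements are the elements of $X$ not coloured $\{1\}$. Such an element is low if and only if it was low in $X$, and is high if and only if it was high in $X$ and is not coloured $\{1,2\}$. This description is the same in both settings, so (b) holds for $p=q=0$.

Now let $Y$ be row-tailed. Its only high elements are its last row element and its last column element. If $Y$ is a permutation, a cut must contain every entry but the maximum. If $Y$ is a matrix, only the index $1$ can be a cut. So in both settings $\kappa(Y)=2$ if $Y$ has just one row element, and $\kappa(Y)=1$ otherwise. The mirror statements hold for column-tailed objects. Together with Proposition~\ref{pro:tails}, this proves the rest of (b) and the claim about $Z_k$.

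Finally, all our identifications of inner elements commute with mirroring. For $D$, this is visible in the symmetric descriptions in the proof of Proposition~\ref{pro:core}.
\end{proof}

\section{Poset duality under the bijections}\label{sec:duality}

\subsection{Duality under the new bijection}

We first treat primitive permutations, and then restore the lengths of the strings.

\begin{definition}\label{def:phi}
We define a matrix $\varphi(\pi)$ and an alignment $\beta_\pi$ from $\pi$ to $\varphi(\pi)$ by recursion on the length of the primitive permutation $\pi$, starting with $\varphi(1)=(1)$. If $\pi=\sigma_1\star\dots\star\sigma_k$ with $k\ge2$ indecomposable factors, put
\begin{equation}\label{equ:phi1}
\varphi(\pi)=\varphi(\sigma_1)\star\dots\star\varphi(\sigma_k),
\end{equation}
and let $\beta_\pi$ be the union of the $\beta_{\sigma_i}$. If $\pi\ne1$ is indecomposable, use whichever of the rules
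\begin{equation}\label{equ:phi2}
\rho^+\mapsto\varphi(\rho)^+,\qquad Z_k\mapsto Z_k,\qquad D(\tau,c,c')[p,q]\mapsto D(\varphi(\tau),c,c')[p,q]
\end{equation}
applies, and let $\beta_\pi$ be the alignment given by Proposition~\ref{pro:align}.
\end{definition}

\begin{prop}\label{pro:phi}
The map $\varphi$ is a well-defined, size-preserving bijection from primitive permutations to primitive matrices. Each $\beta_\pi$ is an alignment, and $\varphi(\ol\pi)=\ol{\varphi(\pi)}$ and $\beta_{\ol\pi}=\ol{\beta_\pi}$.
\end{prop}

\begin{proof}
Let $n\ge2$ and assume the result for smaller sizes. By Propositions~\ref{pro:core} and~\ref{pro:tails}, each object of size $n$ is uniquely of one of the forms $X^+$, $Z_k$ and $D(X,c,c')[p,q]$, where $X$ is smaller. Aligned objects admit the same colourings, and both or neither have a corner. So the rules \eqref{equ:phi2}, if applied to \emph{all} primitive permutations of length $n$, give a bijection onto the primitive matrices of size $n$. Here sizes agree because Proposition~\ref{pro:align} aligns each permutation with its image. Aligned objects also have the same $\kappa$, so this bijection restricts to one between the indecomposable objects.

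By induction, \eqref{equ:phi1} is a bijection between the decomposable objects of size $n$. The row elements of a product are those of its first factor, and the column elements are those of its last. An element is high, or low, exactly when it is so in its own factor. Hence the union of the $\beta_{\sigma_i}$ is an alignment.

In both settings, mirroring reverses a product and mirrors its factors. It also fixes $Z_k$, sends $X^+$ to $\ol X^{\,+}$, and sends $D(X,c,c')[p,q]$ to $D(\ol X,c',c)[q,p]$. The last two claims follow from this, the induction hypothesis and Proposition~\ref{pro:align}.
\end{proof}

\begin{definition}
For $\pi\in\JPerms_n$, the matrix $\bjm(\pi)$ is obtained from $\varphi(\pi^\circ)$ by replacing the $1$ in each cell $\beta_{\pi^\circ}(x)$ with the length of the string of $\pi$ that contracts to $x$.
\end{definition}

We can now prove the main theorem. Parts (a)--(c) are the five properties in Jel\'inek's conjecture.

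\begin{theorem}\label{thm:main}
The map $\bjm:\JPerms_n\to\Matrices_n$ is a bijection. Let $M=\bjm(\pi)$.
\begin{enumerate}
\item We have $\bjm(\pi^{-1})=\flip(M)$.
\item The numbers of left-to-right maxima and of right-to-left minima of $\pi$ are the sums of the first row and of the last column of $M$, respectively.
\item The number of right-to-left maxima of $\pi$ is the number of nonzero cells of $M$ with no other nonzero cell weakly to their north-east. The number of left-to-right minima is the number of nonzero cells on the main diagonal.
\item If $\pi$ is an involution, then its number of fixed points is the sum of the antidiagonal of $M$.
\item We have $\bjm(\pi\ominus\sigma)=M\star\bjm(\sigma)$ for all $\sigma\in\JPerms$, and $\bjm(\pi\oplus1)$ is $M$ with its top right entry increased by $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\varphi$ and each $\beta_{\pi^\circ}$ are bijections, so is $\bjm$. Inversion reflects the strings of $\pi$ to those of $\pi^{-1}$, so (a) follows from the two identities in Proposition~\ref{pro:phi}.

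The left-to-right maxima of $\pi$ are all the entries of the strings that contract to row elements. Its right-to-left minima are all the entries of those that contract to column elements. Its right-to-left maxima are the last entries of the strings that contract to high elements, and its left-to-right minima are the first entries of those that contract to low elements. As $\beta_{\pi^\circ}$ is an alignment, (b) and (c) follow.

If $\pi$ is an involution, its fixed points make up the strings that contract to elements $x$ with $\ol x=x$. Since $\beta_{\pi^\circ}$ equals its mirror image, these elements correspond to the nonzero cells fixed by $\flip$. This is (d).

The first claim in (e) follows from \eqref{equ:phi1} and $(\pi\ominus\sigma)^\circ=\pi^\circ\ominus\sigma^\circ$. If $\pi$ ends with its maximum, then passing to $\pi\oplus1$ lengthens the string at the corner. Otherwise $(\pi\oplus1)^\circ=(\pi^\circ)^+$, and the first rule of \eqref{equ:phi2} applies. This gives the second claim.
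\end{proof}

\begin{example}
Chen, Yan and Zhou use $\pi=85231647$ to show that their bijection fails (a). Here $\pi^\circ=7421536=1\star(42153)^+$ and $42153=(321)[0,2]$. The core $321$ is $D(1,\{2\},\{2\})$, and $D((1),\{2\},\{2\})$ is the $3\times3$ identity matrix. The string $23$ of $\pi$ corresponds to the middle entry of $321$. For $\pi^{-1}=53472681$, the contraction is $(32514)^+\star1$ with $32514=(321)[2,0]$. We obtain
\[
\bjm(\pi)=\left(\begin{smallmatrix}1&0&0&0&0\\0&1&0&1&1\\0&0&2&0&0\\0&0&0&0&1\\0&0&0&0&1\end{smallmatrix}\right),
\qquad
\bjm(\pi^{-1})=\left(\begin{smallmatrix}1&1&0&1&0\\0&0&0&1&0\\0&0&2&0&0\\0&0&0&1&0\\0&0&0&0&1\end{smallmatrix}\right).
\]
\end{example}

For $P\in\Posets_n$, define
\[
g(P)=\rev(\sigma^{-1}),\qquad\text{where }\sigma=\bjm^{-1}(\bpm(P)).
\]

\begin{corollary}\label{cor:g}
The map $g$ is a bijection from $\Posets_n$ to the permutations of length $n$ with no occurrence $\pi_i\pi_j\pi_k$ of $231$ in which $k=j+1$ and $\pi_i=\pi_k+1$. For every $P\in\Posets_n$,
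\[
g(P^*)=\bigl(\comp(\rev(g(P)))\bigr)^{-1}.
\]
\end{corollary}

\begin{proof}
The set $\JPerms_n$ is closed under inversion, and its reverse is the stated set. By Theorem~\ref{thm:main}(a), replacing $P$ with $P^*$ replaces $\sigma$ with $\sigma^{-1}$. So $g(P^*)=\rev(\sigma)=(\comp(\sigma^{-1}))^{-1}=\refl(g(P))$.
\end{proof}

Theorem~\ref{thm:main}(a) also matches involutions with self-dual posets. The generating function for the latter was found by Jel\'inek~\cite{JelSelfdual}, and gives the following.

\begin{corollary}
The involutions in $\JPerms_n$ are equinumerous with the self-dual members of $\Posets_n$. Their number is the coefficient of $x^n$ in
\[
\sum_{k\ge0}\frac{\prod_{i=1}^{k}\bigl(1-(1-x^2)^i\bigr)}{(1-x)^{k+1}(1-x^2)^{\binom{k+1}2}}
=1+x+2x^2+3x^3+7x^4+13x^5+33x^6+\cdots.
\]
\end{corollary}

\subsection{Duality under the classical bijection}

We next show that Theorem~\ref{thm:dm}(b) is sharp. The \emph{runs} of an ascent sequence are its maximal weakly decreasing factors.

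\begin{lemma}\label{lem:runs}
Let $\A\in\Asc_n$, $\pi=\bas(\A)$ and $M=\bam(\A)$.
\begin{enumerate}
\item The entry $k+1$ lies to the right of $k$ in $\pi$ if and only if $a_k<a_{k+1}$.
\item The active sites divide $\pi$ into segments whose lengths are, in order, the row sums of $M$.
\item If the column sums of $M$ are, in order, the lengths of the runs of $\A$, then $\A$ never invokes \am3.
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting a new maximum does not affect whether an older entry is followed by an active site. So just after $k$ is inserted, the site before it is the active site numbered $a_k$. This gives (a).

We prove (b) by induction. If $a_{k+1}\le a_k$, then the site after $k+1$ is inactive, so $k+1$ joins segment number $a_{k+1}+1$. Correspondingly, \am1 adds $1$ to the row with that index. Otherwise $k+1$ forms a new segment of length $1$ with index $a_{k+1}+1$. Correspondingly, \am2 or \am3 inserts a row of sum $1$ with that index and keeps the other row sums.

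For (c), suppose \am3 is invoked, and let its last use create a matrix of dimension $e$. The term responsible begins the $e$th run of $\A$. At that moment column $e$ has sum at least $2$, since it contains the new $1$ as well as the bottom right entry, which did not move. Each further term of the run adds $1$ to column $e$. Later runs use only \am1 and \am2 and leave that column alone. So the $e$th column sum of $M$ exceeds the length of the $e$th run.
\end{proof}

\begin{theorem}\label{thm:sharp}
For $P\in\Posets$, we have $\bps(P^*)=\refl(\bps(P))$ if and only if $P\in\RPosets$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:dm}(b). For the other, let $M=\bpm(P)=\bam(\A)$ have dimension $d$, let $\pi=\bas(\A)$, and suppose that $\rho=\refl(\pi)$ equals $\bps(P^*)$.

Since $\rho_i=n+1-\pi^{-1}(n+1-i)$, Lemma~\ref{lem:runs}(a) shows that $\rho_i<\rho_{i+1}$ exactly when $a_{n-i}<a_{n-i+1}$. So $\rho$ has $d$ maximal decreasing factors, and their lengths are the run lengths of $\A$ in reverse order.

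The matrix of $P^*$ is $\flip(M)$. By Lemma~\ref{lem:runs}(b), the active sites divide $\rho$ into $d$ segments, whose lengths are the column sums of $M$ in reverse order. Because $\rho\in\Perms$, each of its ascents occurs at an active site. Two divisions of $\rho$ into $d$ parts, one refining the other, must coincide. So the column sums of $M$ are the run lengths of $\A$. Lemma~\ref{lem:runs}(c) and Theorem~\ref{thm:dm}(a) now give $P\in\RPosets$.
\end{proof}

\begin{example}
The poset N is self-dual and has ascent sequence $(0,1,0,1)$. Its classical permutation is $3142$, whose reflection $2413$ is not even in $\Perms$. Its matrix is $Z_2$, so $g(\mathrm N)=\rev(2143)=3412$, which is its own reflection.
\end{example}

\section{The Catalan restriction}\label{sec:catalan}

Both patterns in Table~\ref{tab:summary} are special occurrences of $231$, so the images of $g$ and $\bps$ both contain every $231$-avoiding permutation. On this Catalan family the two bijections are the same.

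\begin{prop}
If $P\in\CPosets$, then $g(P)=\bps(P)$.
\end{prop}

\begin{proof}
For $\pi$ avoiding $231$, put $M(\pi)=\bam(\bas^{-1}(\pi))$ and $T(\pi)=(\rev(\pi))^{-1}$. Then $T(\pi)$ avoids $132$, so it lies in $\JPerms$. By Theorem~\ref{thm:dm}(c) and the definition of $g$, it suffices to show that $\bjm(T(\pi))=M(\pi)$. This is clear for $\pi=1$. Any longer $\pi$ is of the form $1\ominus\mu$ or $\lambda\oplus\mu$, where $\lambda$ and $\mu$ are shorter and avoid $231$. We use induction.

If $\pi=1\ominus\mu$, its ascent sequence is that of $\mu$ followed by $0$. So $M(\pi)$ is $M(\mu)$ with its top right entry increased by $1$. Also $T(\pi)=T(\mu)\oplus1$, so Theorem~\ref{thm:main}(e) applies.

If $\pi=\lambda\oplus\mu$, let $d$ be the dimension of $M(\lambda)$. The active sites of $\lambda$ are numbered $0,\dots,d$, and those of $\mu$ remain active in $\pi$ with their numbers raised by $d$. So the ascent sequence of $\pi$ is that of $\lambda$, followed by that of $\mu$ with $d$ added to each term. The first of these new terms starts a new diagonal block by \am2, and the others act within that block as they do for $\mu$. Hence $M(\pi)=M(\lambda)\star M(\mu)$. Also $T(\pi)=T(\lambda)\ominus T(\mu)$, and Theorem~\ref{thm:main}(e) applies again.
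\end{proof}

\begin{remark}\label{rem:extend}
The agreement cannot extend to all of $\RPosets$, because $31524\in\RPerms$ is not in the image of $g$. However, if we do not insist on a simple description of the image, then the restriction of $\bps$ to $\RPosets$ extends to an injection $h$ on $\Posets$ that satisfies \eqref{equ:rule} everywhere. Given $P\notin\RPosets$, start with $Q=P$ and replace $Q$ by $\bps^{-1}(g(Q))$ for as long as $g(Q)\in\RPerms$. This step is injective and takes its values in $\RPosets$. So the process stops, and different starting points lead to different final posets $Q$. Put $h(P)=g(Q)$, which lies outside $\RPerms$. Each step respects duality, by Theorem~\ref{thm:dm}(b) and Corollary~\ref{cor:g}. Hence $h(P^*)=\refl(h(P))$.
\end{remark}

\section{Open problems}\label{sec:open}

We have no intrinsic description of the image of the map $h$ in Remark~\ref{rem:extend}.

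\begin{problem}
Is there a set of permutations, defined by the avoidance of mesh patterns, that contains $\RPerms$ and has a bijection from $\Posets$ extending $\bps|_{\RPosets}$ and satisfying \eqref{equ:rule}?
\end{problem}

Theorem~\ref{thm:main} reads several statistics of $\bjm(\pi)$ directly from $\pi$. The dimension is not among them, although it is now a statistic on $\JPerms$ that is invariant under inversion.

\begin{problem}
Describe the dimension of $\bjm(\pi)$ without using the recursion of Definition~\ref{def:phi}.
\end{problem}

Finally, the semiorders form a second Catalan family that is closed under duality, so their image under $g$ is closed under $\refl$.

\begin{problem}
Which permutations correspond under $g$ to posets that are both (2+2)-free and (3+1)-free?
\end{problem}

\end{document}
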